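# Quantum spikes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strongly monitored quantum system jumps between finitely many phases, and the jumps are accompanied by infinitely thin spikes. Limit theorems for the spikes were known only for equations in one real variable. We determine the limit for diffusive quantum trajectories in every finite dimension, without the non-demolition assumption. Each spike involves exactly two phases, and the spikes form a Poisson process of Brownian excursions whose intensities are the jump rates. In the non-demolition case we also find the limit of the whole density matrix. A spike then carries a coherence that can have random modulus, and a phase that can be log-periodic in the measurement strength.

## 1. The problem and previous results

Let $\mathcal S$ be the set of density matrices on $\mathbb C^d$. For $\alpha=0,1,2$, fix a Hamiltonian $H^{(\alpha)}$, finitely many matrices $L^{(\alpha)}_k$, and efficiencies $\eta_{\alpha,k}\in[0,1]$. Put
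$$\mathcal L_\alpha X=-i[H^{(\alpha)},X]+\sum_k\Big(L^{(\alpha)}_kXL^{(\alpha)*}_k-\tfrac12\{L^{(\alpha)*}_kL^{(\alpha)}_k,X\}\Big),$$
$$\mathcal M_{\alpha,k}X=\sqrt{\eta_{\alpha,k}}\,\big(L_k^{(\alpha)}X+XL_k^{(\alpha)*}\big),\qquad \sigma_{\alpha,k}(\rho)=\mathcal M_{\alpha,k}\rho-\operatorname{tr}(\mathcal M_{\alpha,k}\rho)\,\rho .$$
We study the limit $\gamma\to\infty$ of the $\mathcal S$-valued diffusion
$$d\rho^\gamma_t=\sum_{\alpha=0}^2\Big(\gamma^\alpha\mathcal L_\alpha\rho^\gamma_t\,dt+\gamma^{\alpha/2}\sigma_\alpha(\rho^\gamma_t)\cdot dW^\alpha_t\Big),\qquad \rho^\gamma_0=\varrho. \tag{1}$$
The $W^\alpha$ are independent standard vector Brownian motions, and the dot is the bilinear sum over $k$.

**Jumps.** Benoist, Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini [1] work under the following assumption.

> **(QND)** The matrices $H^{(2)}$, $L^{(2)}_k$ and $L^{(1)}_k$ are diagonal, and the vectors $h^a=\big(2\sqrt{\eta_{2,k}}\operatorname{Re}(L^{(2)}_k)_{aa}\big)_k$, $1\le a\le d$, are distinct.

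Following [2, 3], they prove that $\rho^\gamma$ converges to a Markov jump process on the matrix units $E_{aa}$, in the Meyer–Zheng topology. Faure and Rousset [4] give a general martingale approach in the same topology. This topology does not see spikes. Outside (QND), switching between metastable phases is studied in the physics literature [5, 6].

**Spikes.** Spikes were identified and analysed by Tilloy, Bauer and Bernard [7, 8, 9]; see also [10]. The best result is that of Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini [11]. For one-dimensional diffusions, the graph converges in the Hausdorff sense to a jump process decorated by Poisson spikes, with intensity proportional to $dt\,dm/m^2$. The later works [12, 13, 14] also concern two-state or one-dimensional models.

The proof in [11] uses scale functions and local times. The higher-dimensional problem is raised in [8], in [11, §2.3] and in [1, §1.2], where it is called "still a challenge". To our knowledge it was open even for the Wonham filter of a three-state Markov chain.

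**What is new.**

* Theorem A gives the joint limit of jumps and spikes in every dimension. It replaces (QND) by an identifiability condition on an otherwise arbitrary $\mathcal L_2$, together with the usual centering condition. The convergence is stronger than both Hausdorff and Meyer–Zheng convergence.
* Theorem B gives the limit of the full density matrix, including its off-diagonal entries, under exactly the hypotheses of [1].

The main step is Proposition 4: after the initial collapse, three phases are never simultaneously likely, at any time. We do not treat counting noise, or measurements that fail the identifiability condition.

## 2. Results

### 2.1 Hypotheses

The *fast trajectory* is the solution of
$$d\hat\rho_s=\mathcal L_2\hat\rho_s\,ds+\sigma_2(\hat\rho_s)\cdot dW_s,\qquad\hat\rho_0=\varrho .$$
Its *record* is $Y_s=W_s+\int_0^s\operatorname{tr}(\mathcal M_2\hat\rho_r)\,dr$. We write $\mathbf P_\varrho$ for the law of $Y$. A state $\pi$ is *stationary* if $\mathcal L_2\pi=0$.

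The semigroup $e^{s\mathcal L_2}$ is bounded, so it has a Cesàro limit $\mathcal P$. This is the projection onto $\ker\mathcal L_2$ along $\operatorname{ran}\mathcal L_2$, and it is positive and trace preserving. Let $\mathcal L_2^{-1}$ be the inverse of $\mathcal L_2$ on its range, extended by $0$ on its kernel. We assume:

> **(I)** Distinct stationary states $\pi$ have distinct record laws $\mathbf P_\pi$.
>
> **(C)** $\mathcal P\mathcal L_1\mathcal P=0$.

By Lemma 1 below, (I) implies that the stationary states form a simplex. Its vertices $\pi_1,\dots,\pi_n$ are the *phases*; we assume $n\ge2$. Moreover
$$\mathcal PX=\sum_{a=1}^n q_a(X)\,\pi_a,\qquad q_a(X)=\operatorname{tr}(M_aX),\qquad M_a\ge0,\quad\sum_aM_a=1,\quad M_a\pi_b=\delta_{ab}\pi_b. \tag{2}$$
The vector of *populations* $q(\rho)=(q_1(\rho),\dots,q_n(\rho))$ lies in the standard simplex, with vertices $e_1,\dots,e_n$. Define
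$$T_{ab}=q_b(\mathcal N\pi_a),\qquad \mathcal N=\mathcal L_0-\mathcal L_1\mathcal L_2^{-1}\mathcal L_1 . \tag{3}$$

By (2), condition (C) is automatic when $\mathcal L_1$ is purely Hamiltonian.

Under (QND), the stationary states are the diagonal ones, and $\mathbf P_{E_{aa}}$ is Brownian motion with drift $h^a$. Also $\mathcal L_1$ maps diagonal matrices to matrices with zero diagonal. So (I) and (C) hold, $q_a(\rho)=\rho_{aa}$, and $T$ is the generator found in [1]. This case includes the Wonham filter of any finite Markov chain with distinct observation drifts.

An example outside (QND) is electron shelving: a driven, decaying two-level transition together with a dark level. There (I) holds as soon as the bright phase has non-zero mean homodyne signal.

### 2.2 The limit of the populations

A *curve* is a continuous map from a compact interval to a Euclidean space. The *Fréchet distance* between two curves is the infimum of their uniform distance over all continuous, non-decreasing, onto reparametrisations by $[0,1]$. Curves at distance zero are identified. Topologies of this kind are discussed in [19, Ch. 15]. Fix a horizon $t_*>0$.

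Let $\mathbf n$ be Itô's measure of positive Brownian excursions $x=(x_u)$, each stopped if it reaches $1$. Normalise it by $\mathbf n(\max x\ge\delta)=1/\delta$ for $0<\delta\le1$. After reaching $\delta$, an excursion is a Brownian motion stopped on $\{0,1\}$. Define a random curve $\mathbb X$ as follows.

1. Run the fast trajectory from $\varrho$. Then $q(\hat\rho_s)$ converges to a vertex $e_{\mathsf a_0}$ (Lemma 1). The curve $(q(\hat\rho_s))_{0\le s\le\infty}$ is the *initial collapse*.
2. Independently, take independent Poisson processes $\Pi_{ab}$, $a\ne b$, with intensities $T_{ab}\,dt\otimes\mathbf n$. An atom $(t,x)$ of $\Pi_{ab}$ is *active* if $\mathsf a_{t-}=a$. The process $\mathsf a$ jumps to $b$ when such an active excursion ends at $1$, and is otherwise constant.
3. The curve $\mathbb X$ follows $(t,e_{\mathsf a_t})$ for $0\le t\le t_*$. At time $0$ it first runs through the initial collapse. At each active atom $(t,x)$ of $\Pi_{ab}$ it runs through $u\mapsto\big(t,(1-x_u)e_a+x_ue_b\big)$.

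Only finitely many active excursions before $t_*$ exceed a given height, so $\mathbb X$ is a continuous curve. The process $\mathsf a$ is Markov with generator $T$ and initial law $q(\varrho)$.

**Theorem A.** *Assume (I) and (C). Then $T$ is a Markov generator. For every $\varrho\in\mathcal S$, the curve $t\mapsto(t,q(\rho^\gamma_t))$, $0\le t\le t_*$, converges in law to $\mathbb X$ for the Fréchet distance.*

Fréchet convergence implies Hausdorff convergence of the graphs. In the limit, given $\mathsf a$, the spikes during a stay in $a$ are segments $[e_a,(1-m)e_a+me_b]$. They form independent Poisson processes, indexed by $b$, with intensities
$$T_{ab}\,dt\,\frac{dm}{m^2},\qquad 0<m<1 .$$
Fréchet convergence also gives pointwise convergence at each $t>0$ that carries no excursion. Hence Theorem A implies the main theorem of [1], and convergence of all finite-dimensional distributions at positive times.

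In Itô's description, $\mathbb X$ is a Brownian motion on the edges of the simplex, with weights $T_{ab}$ at the vertices, and physical time is its local time there. This extends the reflected Brownian motion of [8, 11].

### 2.3 The limit of the density matrix

Assume (QND) and fix an ordered pair $a\ne b$. We omit these indices from the following parameters:
$$\mathcal L_2E_{ba}=\mu E_{ba},\qquad v_k=\sqrt{\eta_{2,k}}\,\big((L^{(2)}_k)_{bb}-(L^{(2)}_k)_{aa}\big),\qquad h=2\operatorname{Re}v=h^b-h^a\neq0,$$
$$\Omega=-iH^{(1)}_{ba},\qquad g_k=\sqrt{\eta_{0,k}}\,(L^{(0)}_k)_{ba},\qquad R=\sum_k|(L^{(0)}_k)_{ba}|^2 .$$
Define real numbers $\kappa,\Gamma,\omega$ and a real vector $v^\perp$ orthogonal to $h$ by
$$v=(\tfrac12+i\kappa)h+iv^\perp,\qquad \mu+\tfrac12|v|^2=-\Gamma+i\omega .$$
Then $\Gamma=\frac12\sum_k(1-\eta_{2,k})\,|(L^{(2)}_k)_{bb}-(L^{(2)}_k)_{aa}|^2$ is the rate of unobserved dephasing. We call the pair *resonant* if $\Gamma=\omega=0$ and $v^\perp=0$.

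For $x\in[0,1]$ and $|\xi|\le1$, let $\varrho_{ab}(x,\xi)$ be the state supported on the levels $a,b$ with
$$\rho_{aa}=1-x,\qquad\rho_{bb}=x,\qquad\rho_{ba}=\xi\,x^{1/2+i\kappa}(1-x)^{1/2-i\kappa}.$$
Consider the affine system on $\mathbb C\times\mathbb R$, driven by independent Brownian motions $B,B'$:
$$\begin{aligned}dz&=(\mu z+\Omega)\,ds+z\,v\cdot dB+g\cdot dB',\\ dw&=\big(R+2\operatorname{Re}(\Omega\bar z)\big)\,ds+w\,h\cdot dB+2\operatorname{Re}(\bar zg)\cdot dB'.\end{aligned} \tag{4}$$
It preserves the region $|z|^2\le w$, because $y=w-|z|^2$ satisfies
$$dy=\big(R-|g|^2+2\Gamma|z|^2\big)\,ds+y\,h\cdot dB. \tag{5}$$

**Theorem B.** *Assume (QND).*

*(i) Suppose $T_{ab}>0$ and start (4) at $(0,0)$. There is a probability measure $\nu_{ab}$ on the closed unit disc such that, for every continuous $\phi$,*
$$\lim_{s\to\infty}\frac1s\,\mathbb E\big[w_s\,\phi(z_sw_s^{-1/2-i\kappa})\big]=T_{ab}\int\phi\,d\nu_{ab}. \tag{6}$$
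*If $\Gamma>0$, then $\nu_{ab}$ is the point mass at $0$. If the pair is not resonant, then $\nu_{ab}$ is rotation invariant.*

*(ii) Let $\gamma\to\infty$ in such a way that $\gamma^{2i\kappa}$ has a limit $\chi_{ab}$ for each resonant pair. Put $\chi_{ab}=1$ for the other pairs. Then the curve $(t,\rho^\gamma_t)_{t\le t_*}$ converges in law for the Fréchet distance.*

*The limit is built like $\mathbb X$, with $E_{aa}$ in place of $e_a$ and with $(\hat\rho_s)_{0\le s\le\infty}$ as initial collapse. Each active excursion $x$ of $\Pi_{ab}$ is replaced by*
$$u\mapsto\varrho_{ab}(x_u,\xi_{s(u)}),\qquad s'(u)=\frac1{|h|^2x_u^2(1-x_u)^2},\qquad\xi_s=\chi_{ab}\,\Xi\,e^{i\omega s+i|v^\perp|\mathsf B_s}. \tag{7}$$
*Here $\Xi\sim\nu_{ab}$ and the two-sided Brownian motion $\mathsf B$ are drawn independently for each excursion.*

By (i), the process $\xi_s$ is stationary, so the additive constant in $s(u)$ is irrelevant. The condition on $\gamma$ is empty if the $L^{(2)}_k$ are self-adjoint, or if all $\eta_{2,k}<1$. In general it cannot be dropped (Section 7).

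Thus each spike runs on an ellipsoid $|\xi|=\text{const}$ in the Bloch ball of two levels.

* If $\Gamma>0$, or if $\Omega=0$ and $g=0$, then $\xi=0$ and the spike is a classical mixture.
* If $\Gamma=0$ and $R=|g|^2$, then $|\xi|=1$ by (5) and (6), and the spike consists of pure states.
* If a coherent drive competes with an unobserved bath, $|\xi|$ can be random. Section 7 gives its law in the basic case.

Below, $C$ and $c_0$ denote positive constants that do not depend on $\gamma$ or on the initial state. They may change from line to line. Matrix norms $|\cdot|$ are Hilbert–Schmidt norms.

## 3. The fast dynamics

We use the standard linear description of quantum trajectories [16]. Let $\Phi_s$ be the propagator of
$$dX=\mathcal L_2X\,ds+\mathcal M_2X\cdot dY$$
under Wiener measure. It is a positive map. On $\mathcal F_s=\sigma(Y_r:r\le s)$, the measure $\mathbf P_\varrho$ has density $\operatorname{tr}\Phi_s\varrho$, and $\hat\rho_s=\Phi_s\varrho/\operatorname{tr}\Phi_s\varrho$. Given $\mathcal F_s$, the shifted record $\Theta_sY=Y_{s+\cdot}-Y_s$ has law $\mathbf P_{\hat\rho_s}$.

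Put $D(\rho)=1-\max_aq_a(\rho)$. The next lemma is a continuous-time version of results of Benoist, Greggio and Pellegrini [15], who also use the functions $\sqrt{q_aq_b}$. We give a direct proof.

**Lemma 1.** *Assume (I). Then (2) holds, and $q(\hat\rho_s)$ is a martingale that converges almost surely to a vertex. There is a function $\psi(s)\to0$ such that, for each of $F=\sqrt{q_aq_b}$ ($a\ne b$) and $F=\sqrt D$,*
$$\mathbb E\,F(\hat\rho_s)\le\psi(s)\,F(\varrho)\qquad\text{for all }\varrho\in\mathcal S. \tag{8}$$

*Proof.* We work in the real space of Hermitian matrices. The map $\varrho\mapsto\mathbf P_\varrho$ is affine. So each bounded real function $f$ of the record defines a matrix $M(f)$ by $\mathbf E_\varrho f=\operatorname{tr}(M(f)\varrho)$. The map $M$ is positive, and
$$M(f\circ\Theta_s)=e^{s\mathcal L_2^*}M(f).$$
Thus $M(f)\in\ker\mathcal L_2^*$ when $f$ is shift invariant, and $\mathbf P_\pi$ is shift invariant when $\pi$ is stationary.

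Suppose $X\in\ker\mathcal L_2$ is orthogonal to $M(f)$ for all invariant $f$. Then $\operatorname{tr}X=0$, so $X=\mathcal PX_+-\mathcal PX_-$ is a multiple of a difference $\pi-\pi'$ of stationary states. If $X\ne0$, the laws $\mathbf P_\pi$ and $\mathbf P_{\pi'}$ agree on invariant functions. By Birkhoff's theorem they are equal, contradicting (I). Since $\ker\mathcal L_2$ and $\ker\mathcal L_2^*$ have the same dimension $n$, the map $M$ sends the invariant functions *onto* $\ker\mathcal L_2^*$.

Let $\varrho_*=1/d$ and $\mathbf P_*=\mathbf P_{\varrho_*}$, so that $\mathbf P_\varrho\le d\,\mathbf P_*$. For invariant $f$,
$$\operatorname{tr}(M(f)\hat\rho_s)=\mathbf E_\varrho[f\mid\mathcal F_s]\longrightarrow f\quad\text{a.s.}$$
Hence $M(f)=0$ if and only if $f=0$ $\mathbf P_*$-almost surely. Modulo null sets, the invariant $\sigma$-field is therefore generated by a partition $A_1,\dots,A_n$. The matrices $M_a=M(1_{A_a})$ are positive, sum to $1$, and form a basis of $\ker\mathcal L_2^*$. Also $q_a(\hat\rho_s)\to1_{A_a}$.

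Let $(\pi_a)$ be the dual basis of $\ker\mathcal L_2$, so that $\mathcal PX=\sum_aq_a(X)\pi_a$. On $A_a$ we have $\mathcal P\hat\rho_s\to\pi_a$, so $\pi_a$ is a state. For $a\ne b$, positivity and $\operatorname{tr}(M_a\pi_b)=0$ give $M_a\pi_b=0$. This proves (2).

For an event $A\subset A_a$ we have $0\le M(1_A)\le M_a$. So $M(1_A)$ is supported in the range of $M_a$, and
$$M(1_A)\le C\operatorname{tr}(M(1_A))\,M_a,\qquad\text{whence}\qquad\mathbf P_\varrho(A)\le Cq_a(\varrho)\,\mathbf P_*(A).$$
On $\mathcal F_s$, the measure $\mathbf P_\varrho(\,\cdot\cap A_a)$ has density $q_a(\Phi_s\varrho)$. Therefore $q_a(\Phi_s\varrho)\le Cq_a(\varrho)\,q_a(\Phi_s\varrho_*)$. Multiply these inequalities for $a$ and $b$, take square roots, and integrate against Wiener measure:
$$\mathbf E_\varrho\sqrt{q_aq_b(\hat\rho_s)}\le C\sqrt{q_aq_b(\varrho)}\;\mathbf E_*\sqrt{q_aq_b(\hat\rho_s)}.$$
The last expectation tends to $0$. Finally, $\sqrt{D/n}\le\sum_{a<b}\sqrt{q_aq_b}\le n^2\sqrt D$, which gives (8) for $\sqrt D$. ∎

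For $1\le a\le n$, let $P_a$ be the orthogonal projection onto the range of $M_a$. Let $P_0$ be the projection onto the transient subspace $\ker(\sum_a\pi_a)$, and put $q_0(\rho)=\operatorname{tr}(P_0\rho)$. The number $q_0$ is not a component of $q$, and it vanishes under (QND). For $0\le j\le n$, the quantities $q_j(\rho)$, $\operatorname{tr}(P_j\rho)$ and $|P_j\rho P_j|$ are comparable on $\mathcal S$.

**Lemma 2.** *Assume (I) and (C).*

*(a) For $0\le j\le n$, and for $\mathcal K=\mathcal L_2$ or $\mathcal M_{2,k}$, we have $P_j(\mathcal KX)P_j=P_j\,\mathcal K(P_jXP_j)\,P_j$.*

*(b) After enlarging $\psi$, the bound (8) also holds for $F=q_0$.*

*(c) For $b\ge1$, we have $L^{(1)*}_kP_bL^{(1)}_k\le C(P_b+P_0)$.*

*Proof.* Write $L_k=L^{(2)}_k$ and $K=-iH^{(2)}-\frac12\sum_kL_k^*L_k$.

(a) It suffices to show that $\ker P_j$ is invariant under $K$ and the $L_k$. We have
$$K^*M_b+M_bK+\sum_kL_k^*M_bL_k=0.$$
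If $M_bx=0$, evaluating this quadratic form at $x$ gives $M_bL_kx=0$, and then $M_bKx=0$. The same argument applied to $\mathcal L_2(\sum_a\pi_a)=0$ shows that $\operatorname{ran}P_0$ is invariant under $K^*$ and the $L_k^*$.

(b) By this invariance,
$$\mathcal L_2^*P_0=-\sum_kP_0L_k^*(1-P_0)L_kP_0\le0.$$
So $N_s=e^{s\mathcal L_2^*}P_0$ decreases. Its limit is $\mathcal P^*P_0=\sum_a\operatorname{tr}(P_0\pi_a)M_a=0$. Since $0\le N_s\le P_0$, we get $N_s\le|N_s|P_0$.

(c) For $a\ne b$, condition (C) and $M_b\pi_a=0$ give
$$0=q_b(\mathcal L_1\pi_a)=\sum_k\operatorname{tr}\big(M_bL^{(1)}_k\pi_aL^{(1)*}_k\big).$$
Hence $P_bL^{(1)}_k\pi_a=0$. A vector of $\ker P_0$ has the form $\sum_a\pi_ax$, and its image under $M_b$ is $\pi_bx$. So $P_bL^{(1)}_k$ vanishes on $\ker P_0\cap\ker P_b=\ker(P_0+P_b)$. ∎

## 4. Only two phases at a time

In this section $\varepsilon=1/\gamma$ and $\rho_s=\rho^\gamma_{s/\gamma^2}$. With rescaled Brownian motions,
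$$d\rho=(\mathcal L_2+\varepsilon\mathcal L_1+\varepsilon^2\mathcal L_0)\rho\,ds+\sigma_2(\rho)\cdot dW^2+\sqrt\varepsilon\,\sigma_1(\rho)\cdot dW^1+\varepsilon\,\sigma_0(\rho)\cdot dW^0 .$$
Drive $\hat\rho$ by the same $W^2$, from the same $\varrho$. The Burkholder–Davis–Gundy (BDG) and Gronwall inequalities give
$$\Big\|\sup_{s\le S}|\rho_s-\hat\rho_s|\Big\|_{L^4}\le C_S\sqrt\varepsilon. \tag{9}$$
We need a version in which the error in each population is relative to its size. Put
$$u(\rho)=\varepsilon q_0(\rho)+\varepsilon^2,\qquad u_0=\varepsilon,\qquad u_j=u\quad(1\le j\le n).$$

**Lemma 3.** *Fix $S,\beta>0$. For small $\varepsilon$, all $\varrho$ and $0\le j\le n$,*
$$\|q_j(\hat\rho_S)\|_{L^4}\le C_S\,q_j(\varrho),\qquad\Big\|\sup_{s\le S}q_j(\rho_s)\Big\|_{L^4}\le C_S\,(q_j+u_j)(\varrho), \tag{10}$$
$$\|q_j(\rho_S)-q_j(\hat\rho_S)\|_{L^2}\le\beta\,q_j(\varrho)+C_{S,\beta}\,u_j(\varrho). \tag{11}$$

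*Proof.* By Lemma 2(a), $X=P_j\rho P_j$ satisfies
$$dX=P_j(\mathcal L_2X)P_j\,ds+\big(P_j(\mathcal M_2X)P_j-\operatorname{tr}(\mathcal M_2\rho)X\big)\cdot dW^2+F\,ds+G\cdot d(W^1,W^0),$$
where $F$ and $G$ are the compressions of the terms containing $\varepsilon$. The matrix $\hat X=P_j\hat\rho P_j$ satisfies the same equation with $\hat\rho$ in place of $\rho$ and $F=G=0$.

For any matrix $N$, Cauchy–Schwarz gives
$$|P_jN\rho P_j|^2\le\operatorname{tr}(N^*P_jN\rho)\operatorname{tr}(P_j\rho).$$
For $j=0$ we get $|F|+|G|\le C(\varepsilon+\sqrt{\varepsilon q_0})$. For $j\ge1$, Lemma 2(c) gives
$$|F|\le C\big(\varepsilon\sqrt{q_j}+\varepsilon q_0+\varepsilon^2\big),\qquad|G|\le C\Big(\sqrt{\varepsilon(q_j+q_0)q_j}+\varepsilon\sqrt{q_j}\Big).$$
In both cases, for any $\beta'>0$ and all sufficiently small $\varepsilon$,
$$|F_s|+|G_s|\le\beta'q_j(\rho_s)+C_{\beta'}u_j(\rho_s).$$

Take $\beta'=1$ and apply BDG and Gronwall. This gives the bound on $\hat X$ for every $j$, and the bound on $X$ for $j=0$. The latter implies $\|\sup_{s\le S}u(\rho_s)\|_{L^4}\le C_Su(\varrho)$. The bound on $X$ for $j\ge1$ then follows in the same way. This proves (10).

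The difference $X-\hat X$ starts at $0$ and solves a linear equation with bounded coefficients. Its forcing terms are $F$, $G$ and $\operatorname{tr}(\mathcal M_2(\hat\rho-\rho))\hat X$. By (9) and the $L^4$ bound on $\hat X$, the last has $L^2$ norm at most $C_S\sqrt\varepsilon\,q_j(\varrho)$. Hence
$$\|X_S-\hat X_S\|_{L^2}\le C_S(\beta'+\sqrt\varepsilon)\,q_j(\varrho)+C_{S,\beta'}u_j(\varrho).$$
Choosing $\beta'$ small gives (11). ∎

For $p>1$ define
$$V(\rho)=\min_{1\le a\le n}\ \sum_{\substack{1\le b<c\le n\\ b,c\ne a}}\big(q_b(\rho)\,q_c(\rho)\big)^{p/2}.$$
The minimum is attained at an index of largest population. The third largest population is at most $V^{1/p}$.

The exponent is chosen for the following reason. The small populations are typically of order $\varepsilon^2$, so $V$ is typically of order $\varepsilon^{2p}$. When $p>1$, this can be summed over $\varepsilon^{-2}$ units of fast time.

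**Proposition 4.** *There are $p\in(1,2)$ and $\theta\in(\frac12,1)$ such that, for large $\gamma$, all $\varrho$ and all $t\ge0$,*
$$\mathbb E\,D(\rho^\gamma_t)^\theta\le C\big(e^{-c_0\gamma^2t}+\gamma^{-2\theta}\big), \tag{12}$$
$$\mathbb E\sup_{t'\le t}V(\rho^\gamma_{t'})\le C\big(V(\varrho)+(1+t)\gamma^{-c_0}\big). \tag{13}$$

*Proof.* **Choice of exponents.** Fix $S$ with $\psi(S)\le\frac18$. A hat denotes a value at $\hat\rho_S$, a prime a value at $\rho_S$, and no mark a value at $\varrho$.

For $Z\ge0$ and $1<p<2$, Hölder's inequality gives $\mathbb EZ^p\le(\mathbb EZ)^{2-p}(\mathbb EZ^2)^{p-1}$. By (8) and (10), we can therefore fix $p>1$, close to $1$, such that
$$\mathbb E(\hat q_b\hat q_c)^{p/2}\le\tfrac14(q_bq_c)^{p/2}\quad(b\ne c),\qquad\mathbb E\,\hat q_0^{\,p}\le\tfrac14q_0^p .$$
Next fix $\theta\in(\frac12,1)$ with $p+\theta>2$. Since $D$ is a concave function of $q$, we have $\mathbb E\hat D\le D$. Interpolating with (8) gives $\mathbb E\hat D^\theta\le8^{-2(1-\theta)}D^\theta$.

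**One step of the true dynamics.** Put $\Delta_j=|q_j'-\hat q_j|$, and let $a$ be an index of largest population in $\varrho$. The populations sum to $1$, so $|D'-\hat D|\le\sum_{b\ne a}\Delta_b$. By (11),
$$\mathbb E|D'-\hat D|\le\beta D+C_\beta u.$$
Also $q_b'q_c'\le\hat q_b\hat q_c+\Delta_bq_c'+\hat q_b\Delta_c$. By (10), (11) and Cauchy–Schwarz,
$$\mathbb E(\Delta_bq_c'+\hat q_b\Delta_c)\le C\beta\,q_bq_c+C_\beta\,u\,(q_b+q_c+u),$$
where $C$ does not depend on $\beta$.

The functions $x^\theta$ and $x^{p/2}$ are concave and subadditive. Fix $\beta$ small, and bound $V'$ by the sum that omits the index $a$. We obtain
$$\|q_0'\|_{L^p}\le\tfrac34q_0+C\varepsilon,\qquad\mathbb E\,D'^{\,\theta}\le(1-c_0)D^\theta+Cu^\theta,\qquad\mathbb EV'\le\tfrac12V+CU, \tag{14}$$
where $U=(u(D+u))^{p/2}$. From (10) we also get
$$\mathbb E\sup_{s\le S}D(\rho_s)^\theta\le C(D+u)^\theta,\qquad\mathbb E\sup_{s\le S}V(\rho_s)\le C(V+U). \tag{15}$$

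**Iteration.** Write $F[k]=F(\rho_{kS})$. The Markov property and the first two inequalities of (14) give, successively,
$$\|u[k]\|_{L^p}\le C(\varepsilon e^{-c_0k}+\varepsilon^2),\qquad\mathbb E(D[k]+u[k])^\theta\le C(e^{-c_0k}+\varepsilon^{2\theta}).$$
With (15), this proves (12).

Since $D+u$ is bounded, $(D+u)^p\le C(D+u)^\theta$. Cauchy–Schwarz then gives
$$\mathbb E\,U[k]\le C(\varepsilon e^{-c_0k}+\varepsilon^2)^{p/2}(e^{-c_0k}+\varepsilon^{2\theta})^{1/2}\le C\big(\varepsilon^{p/2}e^{-c_0k/2}+\varepsilon^{p+\theta}\big).$$
Let $N=\lceil t/(S\varepsilon^2)\rceil$. Summing the third inequality of (14),
$$\sum_{k\le N}\mathbb E\big(V[k]+U[k]\big)\le2V(\varrho)+C\varepsilon^{p/2}+C(1+t)\varepsilon^{p+\theta-2}.$$
By (15), a constant multiple of the left side bounds the left side of (13). ∎

## 5. Proof of Theorem A

Fix $\delta\in(0,\frac12)$ and a phase $a$, and put $T_a=\sum_{b\ne a}T_{ab}$. Start (1) from any states $\varrho_\gamma$ with $q(\varrho_\gamma)\to e_a$. Let
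$$\tau=\inf\{t:q_a(\rho^\gamma_t)\le1-\delta\}.$$
On $\{\tau<\infty\}$, let $\mathsf b$ be an index $b\ne a$ that maximises $q_b(\rho^\gamma_\tau)$.

For $\lambda>0$ write
$$\langle F\rangle=\mathbb E\int_0^\tau e^{-\lambda t}F(\rho^\gamma_t)\,dt.$$
If $\mathcal A_\gamma$ is the generator of (1) and $F$ is smooth near $\{q_a\ge1-\delta\}$, Dynkin's formula reads
$$\mathbb E\big[e^{-\lambda\tau}F(\rho^\gamma_\tau)\big]=F(\varrho_\gamma)+\langle\mathcal A_\gamma F-\lambda F\rangle. \tag{16}$$

**Lemma 5.** *The matrix $T$ is a Markov generator. As $\gamma\to\infty$,*
$$\langle1\rangle\to\ell:=\frac{\delta}{T_a+\lambda\delta},\qquad\mathbb E[e^{-\lambda\tau};\mathsf b=b]\to\frac{\ell\,T_{ab}}\delta=\frac{T_{ab}/\delta}{\lambda+T_a/\delta}. \tag{17}$$
*Moreover, $e^{-\lambda\tau}\,|q(\rho^\gamma_\tau)-(1-\delta)e_a-\delta e_{\mathsf b}|\to0$ in probability.*

*Proof.* The last claim follows from (13), because $V(\varrho_\gamma)\to0$. The rows of $T$ sum to zero, because $\operatorname{tr}\circ\,\mathcal N=0$.

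For the rest we use the classical perturbed test function
$$\tilde q_b=q_b\circ\big(1-\gamma^{-1}\mathcal L_1\mathcal L_2^{-1}-\gamma^{-2}\mathcal N\mathcal L_2^{-1}\big).$$
It is linear, so $\mathcal A_\gamma\tilde q_b=\tilde q_b\circ(\gamma^2\mathcal L_2+\gamma\mathcal L_1+\mathcal L_0)$. We have $q_b\mathcal L_2=0$ and $\mathcal L_2^{-1}\mathcal L_2=1-\mathcal P$. By (C), $q_b\mathcal L_1\mathcal P=0$. Hence
$$\mathcal A_\gamma\tilde q_b=q_b\mathcal N\mathcal P+O(\gamma^{-1})=\sum_cq_cT_{cb}+O(\gamma^{-1}).$$
Before $\tau$ we have $1-q_a=D$, and $\langle D\rangle\to0$ by (12). So for $b\ne a$, (16) gives
$$\mathbb E[e^{-\lambda\tau}q_b(\rho^\gamma_\tau)]=T_{ab}\langle1\rangle+o(1). \tag{18}$$
Summing over $b\ne a$ yields $\delta(1-\lambda\langle1\rangle)=T_a\langle1\rangle+o(1)$. Since $\langle1\rangle\ge0$, this forces $T_a+\lambda\delta>0$ and $\langle1\rangle\to\ell>0$. Then (18) shows that $T_{ab}\ge0$. The left side of (18) equals $\delta\,\mathbb E[e^{-\lambda\tau};\mathsf b=b]+o(1)$, which gives (17). ∎

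The limit in (17) describes the time and direction of the first atom of $(\Pi_{ab})_{b\neq a}$ whose height is at least $\delta$. If $T_a=0$, it says that $\tau\to\infty$ in probability.

**Lemma 6.** *There is $s_\gamma\to\infty$, with $s_\gamma/\gamma^2\to0$, such that the following holds whenever the initial states $\varrho_\gamma$ converge to some $\varrho$.*

*(a) The curve $(q(\rho^\gamma_t))_{t\le s_\gamma/\gamma^2}$ converges in law to $(q(\hat\rho_s))_{0\le s\le\infty}$, with $\hat\rho_0=\varrho$. Under (QND), the same holds for the density matrices.*

*(b) If $q(\varrho)=(1-\delta)e_a+\delta e_b$, the limit curve is $(1-x)e_a+xe_b$, where $x$ is a Brownian motion started at $\delta$ and stopped on $\{0,1\}$.*

*Proof.* (a) Let $s_\gamma$ grow so slowly that the right side of (9), with $S=s_\gamma$, tends to $0$. We may then replace $\rho^\gamma$ by the fast trajectory started from $\varrho_\gamma$. On bounded time intervals, the fast trajectory depends continuously on its initial state, in probability. For the tail, Doob's inequality and (8) give, uniformly in the initial state,
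$$\mathbb E\sup_{s\ge S}|q(\hat\rho_s)-q(\hat\rho_S)|^2\le4\,\mathbb E\big(1-|q(\hat\rho_S)|^2\big)\le8\,\mathbb ED(\hat\rho_S)\le8\psi(S).$$
Under (QND), this also controls the tail of $\hat\rho$, because $|\rho-E_{cc}|\le C\sqrt{1-\rho_{cc}}$.

(b) For $c\ne a,b$, the non-negative martingale $q_c(\hat\rho_s)$ starts at $0$ and stays there. The continuous martingale $q_b(\hat\rho_s)$ is absorbed on $\{0,1\}$ and converges to a point of this set. The Dambis–Dubins–Schwarz theorem gives the claim. ∎

The law in (b) depends on $\varrho$ only through $q(\varrho)$. By compactness of $\mathcal S$, convergence to this law holds as soon as $q(\varrho_\gamma)\to(1-\delta)e_a+\delta e_b$.

**End of the proof.** Put $t_0=0$ and define recursively:

* $t_k'=t_k+s_\gamma/\gamma^2$;
* $\mathsf c_k$, the curve of $q(\rho^\gamma)$ on $[t_k,t_k']$;
* $a_k$, an index of largest population at time $t_k'$;
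* $t_{k+1}$, the first time after $t_k'$ at which $q_{a_k}\le1-\delta$.

The curve $\mathbb X$ has corresponding data. There $\mathsf c_0$ is the initial collapse, and $t_1<t_2<\cdots$ are the times of the active excursions that reach $\delta$. For $k\ge1$, $\mathsf c_k$ is the part of the $k$-th such excursion after it reaches $\delta$. The endpoint of $\mathsf c_k$ is $e_{a_k}$. Almost surely, only finitely many of these $t_k$ are at most $t_*$, and none equals $t_*$.

Lemmas 5 and 6 hold along arbitrary convergent sequences of initial states. We can therefore apply them alternately, using the strong Markov property and induction on $k$. It follows that the finite list $(t_k,\mathsf c_k,a_k)_{t_k\le t_*}$ converges in law to the list for $\mathbb X$.

From such a list build a *skeleton* curve. For each $k$ it does the following:

1. It runs through $\mathsf c_k$ at the frozen time $t_k$, and moves straight to $(t_k,e_{a_k})$.
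2. It continues straight to $(t_{k+1}\wedge t_*,e_{a_k})$.
3. If $t_{k+1}\le t_*$, it moves straight to the start of $\mathsf c_{k+1}$.

The skeleton is a continuous function of the list. So, for each $\delta$, the skeletons converge in law.

Outside the pieces $\mathsf c_k$, both $q(\rho^\gamma)$ and the spatial part of $\mathbb X$ stay within $C\delta$ of the current vertex $e_{a_k}$. Hence $\mathbb X$ is within Fréchet distance $C\delta$ of its skeleton. With probability tending to $1$, no interval $[t_k,t_k']$ contains $t_*$, and the curve $(t,q(\rho^\gamma_t))$ is within $C\delta+s_\gamma/\gamma^2$ of its skeleton. Letting $\gamma\to\infty$ and then $\delta\to0$ proves Theorem A, by the standard approximation theorem [18, Theorem 3.2]. ∎

## 6. Proof of Theorem B

Assume (QND) and keep the setting of Lemma 5. Fix $b\ne a$ and put $\varepsilon=1/\gamma$. The remaining task is to find the law, at the exit time $\tau$, of
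$$\xi(\rho)=\frac{\rho_{ba}}{\rho_{aa}}\Big(\frac{\rho_{bb}}{\rho_{aa}}\Big)^{-1/2-i\kappa}.$$
Note that $|\xi(\rho)|\le1$ and $\xi(\varrho_{ab}(x,\xi))=\xi$.

### Step 1. The fast trajectory on two levels

Put $B_s=Y_s-h^as$. The linear equation of Section 3 shows that $Z=\hat\rho_{ba}/\hat\rho_{aa}$ and $Q=\hat\rho_{bb}/\hat\rho_{aa}$ satisfy
$$dZ=\mu Z\,ds+Z\,v\cdot dB,\qquad dQ=Q\,h\cdot dB.$$
Solve these equations and use $v\cdot v=(\frac12+i\kappa)^2|h|^2-|v^\perp|^2$. The result is
$$\xi(\hat\rho_s)=\xi(\hat\rho_0)\exp\big((-\Gamma+i\omega)s+iv^\perp\cdot B_s\big). \tag{19}$$

Suppose $\hat\rho_0$ is supported on the levels $a,b$, and let $x=\hat\rho_{bb}$. Then
$$dx=x(1-x)\,h\cdot dW,\qquad dB=dW+xh\,ds.$$
Since $v^\perp\cdot h=0$, the process $v^\perp\cdot B=v^\perp\cdot W$ is independent of $x$. Hence, once (i) is proved, the part of the curve (7) after $x$ reaches $\delta$ is a fast trajectory started from $\varrho_{ab}(\delta,\chi_{ab}\Xi)$, with $\Xi\sim\nu_{ab}$.

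### Step 2. The generator near $E_{aa}$

On $\{\rho_{aa}\ge\frac12\}$ put
$$z=\gamma\,\frac{\rho_{ba}}{\rho_{aa}},\qquad w=\gamma^2\frac{\rho_{bb}}{\rho_{aa}},\qquad J=\sqrt{1+w},\qquad\Delta=\sqrt D+\varepsilon .$$
Then $|z|^2\le w$ and $\varepsilon J\le C\Delta$.

Let $\mathcal G$ be the generator of (4), and let $\mathcal G_0$ be the same generator with $\Omega,g,R$ set to zero. Say that a smooth $f(z,w)$ has *order* $m$ if, on $\{|z|^2\le w\}$, each derivative of order $i$ in $(z,\bar z)$ and $j$ in $w$ is $O(J^{m-i-2j})$, for $i+j\le2$. We claim that for such $f$,
$$\mathcal Gf=\mathcal G_0f+O(J^{m-1}),\qquad\varepsilon^2\mathcal A_\gamma\big(\rho_{aa}f(z,w)\big)=\rho_{aa}\,\mathcal Gf+O(\Delta J^{m-1}). \tag{20}$$
The first estimate is immediate from (4).

For the second, let $F=\rho_{aa}f(z,w)$. For a Hermitian matrix $X$ put
$$\dot X=\frac1{\rho_{aa}}\big(\gamma X_{ba}-X_{aa}z,\ \gamma^2X_{bb}-X_{aa}w\big).$$
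The derivatives of $F$ at $\rho$ are
$$F'[X]=X_{aa}f+\rho_{aa}f'[\dot X],\qquad F''[X,X]=\rho_{aa}f''[\dot X,\dot X].$$
Since $\dot X=0$ for $X=\rho$, we may replace $\sigma_{\alpha,k}(\rho)$ by $\mathcal M_{\alpha,k}\rho$ in Itô's formula.

Every entry of $\rho$ other than $\rho_{aa}$ is $O(\Delta)$. For $c\ne a$, we have $|\rho_{cb}|\le\sqrt{\rho_{cc}\rho_{bb}}=O(\varepsilon\Delta J)$. With (QND), this gives the following values. The first three rows are the drift terms of $\varepsilon^2\mathcal A_\gamma$, and the last three are its noise terms.

| $X$ | $z$-component of $\dot X$ | $w$-component of $\dot X$ |
|---|---|---|
| $\mathcal L_2\rho$ | $\mu z$ | $0$ |
| $\varepsilon\mathcal L_1\rho$ | $\Omega+O(\Delta)$ | $2\operatorname{Re}(\Omega\bar z)+O(\Delta J)$ |
| $\varepsilon^2\mathcal L_0\rho$ | $O(\Delta)$ | $R+O(\Delta)$ |
| $\mathcal M_{2,k}\rho$ | $v_kz$ | $h_kw$ |
| $\sqrt\varepsilon\,\mathcal M_{1,k}\rho$ | $O(\sqrt\varepsilon J)$ | $O(\sqrt\varepsilon J^2)$ |
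| $\varepsilon\,\mathcal M_{0,k}\rho$ | $g_k+O(\Delta)$ | $2\operatorname{Re}(g_k\bar z)+O(\Delta J)$ |

The main terms are the coefficients of (4). The fifth row contributes $O(\varepsilon J^m)$. So does the term $X_{aa}f$, because $(\mathcal L_2\rho)_{aa}=0$. These and all the other errors are $O(\Delta J^{m-1})$, which proves (20).

For integers $j,j'\ge0$ and $r\in\mathbb C$, define
$$f_{j,j',r}=z^j\bar z^{j'}(1+w)^\zeta,\qquad\zeta=1+r-j(\tfrac12+i\kappa)-j'(\tfrac12-i\kappa),$$
$$\Lambda_{jj'}=(j+j')\Gamma-i(j-j')\omega+\tfrac12(j-j')^2|v^\perp|^2 .$$
The function $f=f_{j,j',r}$ has order $2+2\operatorname{Re}r$, and
$$\mathcal Gf=\big(\tfrac12|h|^2r(r+1)-\Lambda_{jj'}\big)f+O(J^{1+2\operatorname{Re}r}). \tag{21}$$

To see this, put $\tilde\xi=zw^{-1/2-i\kappa}$. Under $\mathcal G_0$, the process $\tilde\xi$ evolves as in (19), independently of the geometric Brownian motion $w$. So
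$$z^j\bar z^{j'}w^\zeta=w^{1+r}\,\tilde\xi^{\,j}\,\overline{\tilde\xi}{}^{\,j'}$$
is an eigenfunction of $\mathcal G_0$ with the eigenvalue shown in (21). The operator $\mathcal G_0$ is a polynomial in $z\partial_z$, $\bar z\partial_{\bar z}$ and $w\partial_w$. Since
$$w\partial_w(1+w)^\zeta=\zeta(1+w)^\zeta-\zeta(1+w)^{\zeta-1},$$
replacing $w^\zeta$ by $(1+w)^\zeta$ produces an error $O(J^{2\operatorname{Re}r})$. Now (21) follows from the first part of (20).

### Step 3. Averaging

First we show that (4) forgets its initial condition. Let $(\delta z,\delta w)$ be the difference of two solutions driven by the same noise. Put $\mathcal E_s=\exp(h\cdot B_s-\frac12|h|^2s)$, so that $\mathcal E_s=e^{-|h|^2s/2+o(s)}$ almost surely. Then $|\delta z_s|\le|\delta z_0|\,\mathcal E_s^{1/2}$, and
$$\delta w_s=\mathcal E_s\Big(\delta w_0+\int_0^s2\,\mathcal E_t^{-1}\operatorname{Re}\big[\,\overline{\delta z_t}\,(\Omega\,dt+g\cdot dB'_t)\big]\Big).$$
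The integrands are $O(\mathcal E_t^{-1/2})$ and independent of $B'$. Conditioning on $B$ shows that $(\delta z_s,\delta w_s)\to0$ in probability. So (4) has at most one stationary law $\varpi$, and if it exists, every solution converges to it in law.

By (12), $\langle J^{2\theta}\rangle\le C$ and $\langle\Delta\rangle\to0$. Since $2\theta>1$ and $\Delta$ is bounded, Hölder's inequality gives
$$\langle J\Delta^\varsigma\rangle\to0\qquad\text{for every }\varsigma>0. \tag{22}$$

The images of the measures $\langle\cdot\rangle$ under $(z,w)$ are therefore tight, and their masses tend to $\ell>0$. For $\phi\in C_c^\infty(\mathbb C\times\mathbb R)$, apply (16) to $\varepsilon^2\rho_{aa}\phi(z,w)$. By (20), $\langle\mathcal G\phi\rangle\to0$.

We now use Echeverría's theorem [17, Theorem 4.9.17]. For an SDE with Lipschitz coefficients and generator $\mathcal G$, it says that a probability measure is stationary if it annihilates $\mathcal G\phi$ for all $\phi\in C_c^\infty$. So $\varpi$ exists, and every limit point of our measures is $\ell\varpi$. The bound on $\langle J^{2\theta}\rangle$ gives uniform integrability. Hence
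$$\langle\Psi(z,w)\rangle\to\ell\int\Psi\,d\varpi\qquad\text{for continuous }\Psi=O(J). \tag{23}$$

### Step 4. The exit law

Fix $j,j'$. If $\Lambda_{jj'}=0$, put
$$r=0,\qquad I_{jj'}=\int\mathcal Gf_{j,j',0}\,d\varpi.$$
The integrand is $O(J)$ by (21). If $\Lambda_{jj'}\ne0$, put
$$r=-\tfrac12+\sqrt{\tfrac14+2\Lambda_{jj'}/|h|^2},\qquad I_{jj'}=0 .$$
In this case $\operatorname{Re}r>0$, because $\operatorname{Re}\Lambda_{jj'}\ge0$. In both cases the eigenvalue in (21) vanishes.

Apply (16) to $F=\varepsilon^{2+2r}\rho_{aa}f_{j,j',r}(z,w)$. We have $|F|\le C(\rho_{bb}+\varepsilon^2)$, so $F(\varrho_\gamma)\to0$ and $\langle F\rangle\to0$. By (20) and (21):

* if $\operatorname{Re}r>0$, then $\mathcal A_\gamma F=O(J\Delta^{2\operatorname{Re}r})$;
* if $r=0$, then $\mathcal A_\gamma F=\mathcal Gf_{j,j',0}+O(J\Delta)$.

In both cases, (22) and (23) give $\mathbb E[e^{-\lambda\tau}F(\rho^\gamma_\tau)]\to\ell\,I_{jj'}$.

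By Lemma 5, the event $\mathsf b\ne b$ contributes $o(1)$ to this expectation. On $\{\mathsf b=b\}$ we have, up to an error that vanishes in the expectation,
$$F(\rho^\gamma_\tau)=\delta\Big(\frac\delta{1-\delta}\Big)^r\,\tilde\xi_\tau^{\,j}\,\overline{\tilde\xi}{}_\tau^{\,j'},\qquad\text{where }\ \tilde\xi_\tau=\gamma^{-2i\kappa}\xi(\rho^\gamma_\tau).$$
Therefore
$$\mathbb E\Big[e^{-\lambda\tau}\,\tilde\xi_\tau^{\,j}\,\overline{\tilde\xi}{}_\tau^{\,j'};\ \mathsf b=b\Big]\to\frac\ell\delta\,I_{jj'} . \tag{24}$$

Measures on the closed unit disc are determined by these moments. So the $I_{jj'}$ are the moments of a positive measure, which does not depend on $\lambda$, $\delta$ or $\varrho_\gamma$. By (17) its mass is $T_{ab}$. When $T_{ab}>0$, we write it as $T_{ab}\nu_{ab}$.

If $\Gamma>0$, all moments except $I_{00}$ vanish, so $\nu_{ab}$ is the point mass at $0$. If the pair is not resonant, all moments with $j\ne j'$ vanish, so $\nu_{ab}$ is rotation invariant.

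Since (24) holds for every $\lambda>0$, it identifies the limit law of $(\tau,\mathsf b,\rho^\gamma_\tau)$. The pair $(\tau,\mathsf b)$ has the limit given by Lemma 5. Given $\tau$ and $\mathsf b=b$, the limiting state is $\varrho_{ab}(\delta,\chi_{ab}\Xi)$ with $\Xi\sim\nu_{ab}$. Indeed, the entries outside the levels $a,b$ vanish in the limit, by Lemma 5 and positivity.

Now repeat the skeleton argument of Section 5 with density matrices in place of populations. Use this exit law, Lemma 6(a) and Step 1. The only change is that the error $C\delta$ becomes $C\sqrt\delta$. This proves (ii).

### Step 5. Formula (6)

Start (4) at $(0,0)$. Taking $j=j'=0$ and $r=-\frac14$ in (21) gives $\mathcal GJ^{3/2}\le-c_0J^{3/2}+C$. Hence
$$\sup_s\mathbb E\,J_s^{3/2}<\infty. \tag{25}$$

Let $f=f_{j,j',0}$. By (21), $\mathcal Gf=-\Lambda_{jj'}f+\Psi$, with $\Psi$ continuous and $O(J)$. By Step 3 and (25), $\mathbb E\Psi(z_s,w_s)\to\int\Psi\,d\varpi$. Since $\operatorname{Re}\Lambda_{jj'}\ge0$,
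$$\frac1s\,\mathbb Ef(z_s,w_s)=\frac1s\int_0^se^{-\Lambda_{jj'}(s-t)}\,\mathbb E\Psi(z_t,w_t)\,dt+O(1/s)\longrightarrow I_{jj'} .$$
The difference $f-w\,\tilde\xi^{\,j}\overline{\tilde\xi}{}^{\,j'}$ is bounded. So (6) holds for monomials, and then for all continuous $\phi$ by uniform approximation. This completes the proof of Theorem B. ∎

## 7. Two effects that one-dimensional models miss

### Random purity

Consider efficient monitoring of self-adjoint operators, with a resonant drive and an unobserved bath. Precisely, assume that $\Gamma=\omega=0$, $v$ is real, $g=0$, $R>0$ and $\Omega\ne0$. Already for a qubit this model is not one-dimensional.

**Proposition 7.** *Let $\mathsf B$ be a two-sided Brownian motion and put*
$$\mathcal Z=\frac{\int_{\mathbb R}e^{\mathsf B_t-|t|}\,dt}{\big(\int_{\mathbb R}e^{2\mathsf B_t-2|t|}\,dt\big)^{1/2}} .$$
*Then*
$$T_{ab}\int\phi\,d\nu_{ab}=\mathbb E\left[\Big(R+\frac{|\Omega|^2}{|v|^2}\mathcal Z^2\Big)\,\phi\bigg(\frac{\Omega\,\mathcal Z}{\sqrt{R|v|^2+|\Omega|^2\mathcal Z^2}}\bigg)\right].$$
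*In particular, $|\xi|$ lies in $(0,1)$ and varies from spike to spike.*

*Proof.* Let $G_s=\exp(v\cdot B_s-|v|^2s)$. By (4) and (5),
$$z_s=\Omega\int_0^s\frac{G_s}{G_t}\,dt,\qquad y_s=R\int_0^s\frac{G_s^2}{G_t^2}\,dt .$$
Put
$$\mathcal Z_s=|v|\int_0^sG_t^{-1}dt\,\Big(\int_0^sG_t^{-2}dt\Big)^{-1/2},\qquad\text{so that}\qquad\frac{z_s}{\sqrt{y_s}}=\frac{\Omega\,\mathcal Z_s}{|v|\sqrt R}.$$

By Girsanov's theorem, weighting by $G_s^2/G_t^2$ gives $\log G$ the drift $-|v|^2$ before $t$ and $+|v|^2$ after $t$. By Brownian scaling, $\mathcal Z_s$ then converges in law to $\mathcal Z$ as $t$ and $s-t$ tend to infinity. Hence, for bounded continuous $\varphi$,
$$s^{-1}\,\mathbb E[y_s\varphi(\mathcal Z_s)]\to R\,\mathbb E\varphi(\mathcal Z).$$
Since $w=y+|z|^2$, for compactly supported continuous $\varphi$ on $[0,\infty)$ we get
$$s^{-1}\,\mathbb E[w_s\varphi(\mathcal Z_s)]\to\mathbb E\big[(R+|\Omega|^2\mathcal Z^2/|v|^2)\,\varphi(\mathcal Z)\big]. \tag{26}$$

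It remains to check that no mass escapes to infinity. The quantity $|z_s|^2$ is a multiple of the integral of $G_s^2/(G_tG_{t'})$ over $0<t<t'<s$. This weight has mass $e^{-|v|^2(t'-t)/2}$. It gives $\log G$ the drifts $-|v|^2$, $0$ and $+|v|^2$ on the three intervals. Under these laws, $\mathcal Z_s$ is tight for $s\ge1$ and bounded $t'-t$. So (26) extends to all bounded continuous $\varphi$, and (6) gives the result. ∎

### Log-periodicity

Take a qubit with $H^{(2)}=0$ and a single operator $L^{(2)}=e^{i\vartheta}\operatorname{diag}(0,1)$, monitored with efficiency $1$. Let $\mathcal L_1$ be Hamiltonian with $\Omega\ne0$, and take no terms with $\alpha=0$. For $|\vartheta|<\pi/2$, the pair $(1,2)$ is resonant, with $\kappa=\frac12\tan\vartheta$.

At $\vartheta=0$, formula (6) shows that $\nu_{12}$ is the point mass at $\Omega/|\Omega|$, so $I_{10}\ne0$. The law $\varpi$ is unique, and the bound (25) is locally uniform in $\vartheta$. Hence $\varpi$ and $I_{10}$ depend continuously on $\vartheta$.

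For small $\vartheta\ne0$, the measure $\nu_{12}$ therefore has non-zero mean. Different limits of $\gamma^{2i\kappa}$ then give different limit laws in Theorem B. So the curve $(t,\rho^\gamma_t)$ has no limit in law as $\gamma\to\infty$, although the curve of populations does. Its law is asymptotically periodic in $\log\gamma$.

## References

1. T. Benoist, C. Bernardin, R. Chetrite, R. Chhaibi, J. Najnudel, C. Pellegrini, *Emergence of jumps in quantum trajectories via homogenization*, Comm. Math. Phys. 387 (2021); arXiv:2103.01916.
2. M. Bauer, D. Bernard, A. Tilloy, *Computing the rates of measurement-induced quantum jumps*, J. Phys. A 48 (2015), 25FT02.
3. M. Ballesteros, N. Crawford, M. Fraas, J. Fröhlich, B. Schubnel, *Perturbation theory for weak measurements in quantum mechanics, systems with finite-dimensional state space*, Ann. Henri Poincaré 20 (2019).
4. D. Faure, M. Rousset, *A general martingale approach to large noise homogenization*, arXiv:2304.09624.
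5. K. Macieszczak, D. C. Rose, I. Lesanovsky, J. P. Garrahan, *Theory of classical metastability in open quantum systems*, arXiv:2006.01227.
6. C. A. Brown, K. Macieszczak, R. L. Jack, *Unravelling metastable Markovian open quantum systems*, arXiv:2308.14107.
7. A. Tilloy, M. Bauer, D. Bernard, *Spikes in quantum trajectories*, Phys. Rev. A 92 (2015), 052111.
8. M. Bauer, D. Bernard, A. Tilloy, *Zooming in on quantum trajectories*, J. Phys. A 49 (2016); arXiv:1512.02861.
9. M. Bauer, D. Bernard, *Stochastic spikes and strong noise limits of stochastic differential equations*, Ann. Henri Poincaré 19 (2018), 653–693.
10. M. Kolb, M. Liesenfeld, *Stochastic spikes and Poisson approximation of one-dimensional stochastic differential equations with applications to continuously measured quantum systems*, arXiv:1804.09501.
11. C. Bernardin, R. Chetrite, R. Chhaibi, J. Najnudel, C. Pellegrini, *Spiking and collapsing in large noise limits of SDEs*, Ann. Appl. Probab. 33 (2023); arXiv:1810.05629.
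12. C. Bernardin, R. Chhaibi, J. Najnudel, C. Pellegrini, *To spike or not to spike: the whims of the Wonham filter in the strong noise regime*, arXiv:2211.02032.
13. A. Sherry, C. Bernardin, A. Dhar, A. Kundu, R. Chetrite, *Spikes in Poissonian quantum trajectories*, Phys. Rev. A 111 (2025), 042215.
14. C. Bernardin, V. V. Tarsamaev, *Spiking and resetting*, arXiv:2512.19517.
15. T. Benoist, L. Greggio, C. Pellegrini, *Exponentially fast selection of sectors for quantum trajectories beyond non-demolition measurements*, arXiv:2407.18864.
16. A. Barchielli, M. Gregoratti, *Quantum Trajectories and Measurements in Continuous Time: The Diffusive Case*, Springer, 2009.
17. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
18. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
19. W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
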